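\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\eq}{\begin{eqnarray}}
\newcommand{\en}{\end{eqnarray}}
\def\US{\Upsilon}

\begin{document}
\title{Hidden-bottom decays of $Z_b$ and $Z_b'$ from their pole positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states $Z_b(10610)$ and $Z_b'(10650)$ are treated as two poles of the
coupled $B\bar B^*$--$B^*\bar B^*$ system. With heavy-quark spin symmetry,
the ratios of their $\US(nS)\pi$ and $h_b(kP)\pi$ widths and their summed
hidden-bottom widths follow in closed form from the pole positions, up to one
sign. The solution holds to all orders in the channel mixing and for any vertex
function. We prove that the range of the force cancels from the ratios at first
order, and we identify the two spin-dependent lengths that can survive.
For binding energies of 5 and 1~MeV the squared $\US(nS)\pi$ couplings of
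$Z_b'$ are 0.2--0.3 times those of $Z_b$, compared with a measured value
of about 0.2.
\end{abstract}

\noindent {\it PACS:} 13.25.Gv, 14.40.Rt, 12.39.Hg

\noindent {\it Keywords:} hadronic molecules, compositeness condition,
heavy-quark spin symmetry, strong decays

\maketitle

\section{Introduction}

The charged resonances $Z_b(10610)$ and $Z_b'(10650)$ were found by the Belle
Collaboration in the $\US(nS)\pi$ ($n=1,2,3$) and $h_b(kP)\pi$ ($k=1,2$)
channels~\cite{Belle11}. Their Breit--Wigner masses, $10607.2\pm2.0$ and
$10652.2\pm1.5$~MeV, lie at the $B\bar B^*$ and $B^*\bar B^*$ thresholds.
Their widths are $18.4\pm2.4$ and $11.5\pm2.2$~MeV. The branching
fractions~\cite{Belle16} show that the lower state prefers $\US\pi$ and the
upper one $h_b\pi$, each relative to its partner.

Dong, Faessler, Gutsche and Lyubovitskij~\cite{Dong} computed the $\US(nS)\pi$
widths for two uncoupled molecules, each normalized by the compositeness
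condition~\cite{Weinberg}. They obtained 7--42~MeV per channel, with a strong
dependence on the size parameter $\Lambda$ and with similar values for the two
states. The measured partial widths are below 1~MeV and differ markedly between
the states. (The experimental entries in the tables of Ref.~\cite{Dong} are the
total widths fitted in the individual channels.)

Heavy-quark spin symmetry without channel mixing gives equal couplings for
$Z_b$ and $Z_b'$~\cite{Bondar}. Mehen and Powell~\cite{Mehen} constructed the
coupled-channel amplitude, and their decay ratios are those of this limit.
Cleven {\it et al.}~\cite{Cleven13} pointed out that unequal binding energies
change the relative normalization of the states. The dependence on $n$ was
estimated in Ref.~\cite{Li}. The work closest to ours is that of
Voloshin~\cite{Voloshin17}. He described the observed pattern by mixing two
discrete levels, related the mixing angle to the mass splitting, and allowed for
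a free relative normalization. His model contains no two-meson continuum. The
continuum is included in line-shape fits~\cite{Guo,Wang,Baru19,Ye}, where the
couplings are obtained numerically for a chosen regulator.

In this paper we solve the coupled-channel compositeness conditions for the
decay couplings. It is known that two poles fix the two leading contact
interactions, and this was used in Ref.~\cite{Baru17} to locate spin partners.
We add two results which, to our knowledge, are new. The first is an explicit
formula for the width ratios and for the summed widths in terms of the poles.
It is exact in the mixing and applies to bound, virtual and resonant states.
The relations of Refs.~\cite{Bondar,Voloshin17} are special cases of it. The
second is the complete first-order range correction to the ratios for a general
short-range force. This correction vanishes when the leading force is spin
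independent and the heavy-quark spin is conserved by the interaction. The
formula is then accurate at next-to-leading order without any additional
parameter.

The results are derived in Sec.~2 and compared with data in Sec.~3. Sec.~4 is a
summary. Two longer calculations are placed in the appendices.

\section{Coupled-channel Lagrangian approach}

Let $|1\rangle$ and $|2\rangle$ be the $S$-wave $B\bar B^*$ and $B^*\bar B^*$
channels with $I^G(J^P)=1^+(1^+)$. In terms of states in which the $b\bar b$
pair is a spin triplet ($T$) or singlet ($S$) they are~\cite{Bondar}
\eq
|1\rangle=\frac{|T\rangle+|S\rangle}{\sqrt2}\,,\qquad
|2\rangle=\frac{|T\rangle-|S\rangle}{\sqrt2}\,.
\en
We count the energy $E$ from the lower threshold and use a common reduced mass
$\mu$, since the two physical values differ by only 0.4\%. The binding momenta
are defined by
\eq
\kappa_1^2=-2\mu E\,,\qquad \kappa_2^2=\kappa_1^2+\delta^2\,,\qquad
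\delta^2=2\mu\Delta\,,
\en
where $\Delta=M_{B^*}-M_B$. Their values are called $(a_1,a_2)$ at the $Z_b$
pole and $(b_1,b_2)$ at the $Z_b'$ pole. These numbers are complex in general,
and their signs specify the Riemann sheet. The labels $H=a,b$ will refer to the
two states.

Let ${\bf J}_\alpha$ ($\alpha=T,S$) annihilate a meson pair whose relative
momentum is weighted with a vertex function $\tilde\Phi(p^2)$,
$\tilde\Phi(0)=1$. We take the nonrelativistic, spin-symmetric interaction
\eq\label{L}
\fl {\cal L}=\sum_{\alpha}\lambda_\alpha\,
{\bf J}_\alpha^\dagger\cdot{\bf J}_\alpha
+\Big[\sum_n g_n\,\vec\US_n^\dagger\cdot{\bf J}_T\,\partial_0\pi^\dagger
+\sum_k f_k\,(\vec h_k^\dagger\times{\bf J}_S)\cdot\vec\nabla\pi^\dagger
+{\rm H.c.}\Big]\,.
\en
The derivatives on the pion field are required by chiral
symmetry~\cite{Bondar,Mehen}. Hidden-bottom loops are absorbed into the
$\lambda_\alpha$, which become complex. For the moment we neglect their
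variation between the two poles.

The sum of all meson loops is proportional to the matrix
$({\cal B}-\gamma)^{-1}$. Here $\gamma={\rm diag}(\gamma_T,\gamma_S)$ in the
spin basis and ${\cal B}={\rm diag}(F(\kappa_1),F(\kappa_2))$ in the meson
basis, with
\eq\label{F}
\fl F(\kappa)=\frac{2\kappa^2}{\pi}\int_0^\infty
\frac{\tilde\Phi^2(p^2)\,dp}{p^2+\kappa^2}\,,\qquad
\gamma_\alpha=\frac2\pi\int_0^\infty\tilde\Phi^2(p^2)\,dp
-\frac{2\pi}{\mu\lambda_\alpha}\,.
\en
The function $F$ is continued analytically from $\kappa>0$. A pointlike vertex
has $F(\kappa)=\kappa$ and reproduces the amplitude of Ref.~\cite{Mehen}. In
the spin basis
\eq\label{B}
\fl {\cal B}=\left(\begin{array}{cc}P_T&m\\ m&P_S\end{array}\right),\qquad
P_T=P_S=P=\frac{F(\kappa_1)+F(\kappa_2)}2\,,\qquad
m=\frac{F(\kappa_1)-F(\kappa_2)}2\,.
\en
We keep $P_T$ and $P_S$ distinct for later use.

At a simple pole in $\kappa_1^2$ the residue of $({\cal B}-\gamma)^{-1}$ is
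$c\,c^{\rm t}$, where
\eq\label{comp}
({\cal B}-\gamma)\,c=0\,,\qquad c^{\rm t}\dot{\cal B}\,c=1\,,
\en
and the dot means $d/d\kappa_1^2$. The second equation is the compositeness
condition for two channels.

The wave function is
$\psi_i=\sqrt{4\pi}\,c_i\tilde\Phi/(p^2+\kappa_i^2)$. Its Schr\"odinger
equation gives
$\langle\Phi|\psi_\alpha\rangle=\sqrt\pi\,c_\alpha/(\mu\lambda_\alpha)$, and
this is the matrix element of ${\bf J}_\alpha$ that enters the decays. Hence
\eq\label{widths}
\fl \Gamma(H\to\US(nS)\pi)=C_n\,\omega^2q\,|c_T^H|^2\,,\qquad
\Gamma(H\to h_b(kP)\pi)=C_k'\,q^3\,|c_S^H|^2\,.
\en
Here $\omega$ and $q$ are the pion energy and momentum, and the constants
$C_n,C_k'$ are common to both states. We define partial widths through the
residues, so that Eq.~(\ref{widths}) also has a meaning for virtual states. By
the optical theorem, the sum over all hidden-bottom channels of spin $\alpha$ is
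\eq\label{sum}
\Gamma_\alpha(H)=2\,{\rm Im}\lambda_\alpha\,
|\langle\Phi|\psi_\alpha\rangle|^2
=\frac{{\rm Im}\,\gamma_\alpha}{\mu}\,|c_\alpha^H|^2\,.
\en

To compare the two states we introduce
\eq
\fl \rho_T=\frac{c_T^b}{c_T^a}\,,\quad \rho_S=-\frac{c_S^b}{c_S^a}\,,\quad
\Pi=\rho_T\rho_S\,,\quad D=\frac{\rho_T}{\rho_S}=\frac{1-A}{1+A}\,.
\en
The last equality defines the asymmetry $A$. The width ratios with phase space
removed are then independent of $n$ and $k$:
\eq
R_\US&=&\frac{\Gamma(Z_b'\to\US(nS)\pi)/(\omega'^2q')}
{\Gamma(Z_b\to\US(nS)\pi)/(\omega^2q)}
=\left|\Pi\,\frac{1-A}{1+A}\right|,\nonumber\\
R_h&=&\frac{\Gamma(Z_b'\to h_b(kP)\pi)/q'^3}
{\Gamma(Z_b\to h_b(kP)\pi)/q^3}
=\left|\Pi\,\frac{1+A}{1-A}\right|.\label{R}
\en

We now eliminate $\gamma$ in favor of the poles. We assume $m_a,m_b\neq0$ and
that the denominators below do not vanish. Neither component of $c$ can then be
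zero. With $x=c_S/c_T$, Eq.~(\ref{comp}) becomes
\eq\label{pole}
\fl \gamma_T=P_T+mx\,,\qquad \gamma_S=P_S+\frac mx\,,\qquad
c_T^{-2}=\dot P_T+2\dot m\,x+\dot P_S\,x^2\,.
\en
The same $\gamma_T$ and $\gamma_S$ must result at both poles. Writing
$[P]=P^b-P^a$ and using $x_b=-x_a/D$, we find
\eq\label{xa}
x_a\Big(m_a+\frac{m_b}D\Big)=[P_T]\,,\qquad
\frac{m_a+m_bD}{x_a}=[P_S]\,.
\en
In the product of these equations $x_a$ cancels:
\eq\label{quad}
m_a^2+m_b^2+m_am_b\,(D+D^{-1})=[P_T][P_S]\,.
\en
Since $A^2=(D+D^{-1}-2)/(D+D^{-1}+2)$, it follows that
\eq\label{Agen}
A^2=\frac{[P_T][P_S]-(m_a+m_b)^2}{[P_T][P_S]-(m_a-m_b)^2}\,.
\en
Equations (\ref{pole})--(\ref{Agen}) hold for any symmetric matrix ${\cal B}$,
including a loop dressed by a long-range force. For the matrix (\ref{B}) the
numerator and denominator factorize, and $A^2$ is a cross ratio:
\eq\label{cross}
A^2=\frac{\big(F(a_1)-F(b_2)\big)\big(F(a_2)-F(b_1)\big)}
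{\big(F(a_1)-F(b_1)\big)\big(F(a_2)-F(b_2)\big)}\,.
\en
Once $A$ is known, Eq.~(\ref{xa}) gives $x_a$ and $x_b$, and Eq.~(\ref{pole})
gives $\gamma$ and $c^H$. This determines the ratios (\ref{R}) and the absolute
sums (\ref{sum}) without knowledge of $g_n$ or $f_k$. The two signs of $A$
correspond to the interchange $T\leftrightarrow S$, which the poles cannot
distinguish.

For a pointlike vertex the solution is algebraic (see Appendix A):
\eq
A^2&=&\frac{(a_1-b_2)(a_2-b_1)}{(a_1-b_1)(a_2-b_2)}\,,\nonumber\\
\Pi&=&\frac{b_1b_2}{a_1a_2}\;
\frac{2(a_1^2+a_2^2)-(a_1-a_2+b_1-b_2)^2}
{2(b_1^2+b_2^2)-(a_1-a_2+b_1-b_2)^2}\,.\label{main}
\en
Equations (\ref{R}) and (\ref{main}) are our first result. For $a_1=b_2$ they
give $R_\US=R_h=1$, as in Ref.~\cite{Bondar}. Close to the thresholds
$a_2\to\delta$ and $b_1\to-i\delta$, so that
\eq\label{thr}
A^2\simeq(1-i)\,\frac{a_1-b_2}{\delta}\,,\qquad \Pi\simeq\frac{b_2}{a_1}\,.
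\en
The factor $\Pi$ is the normalization effect noted in Ref.~\cite{Cleven13}. The
asymmetry grows as the square root of $a_1-b_2$, so a small difference in
binding changes the decay pattern strongly.

The model of Ref.~\cite{Voloshin17} is recovered by taking $F$ linear in
$\kappa^2$, which removes the threshold cuts. Then $\Pi=1$, and
Eq.~(\ref{cross}) gives
$A^2=1-\Delta^2/(M_{Z_b'}-M_{Z_b})^2=\sin^22\theta$, with $\theta$ the mixing
angle.

We turn to the dependence on the size of the vertex. For a smooth $\tilde\Phi$
with scale $\Lambda$, Eq.~(\ref{F}) gives
\eq
\fl F(\kappa)=\frac{\kappa}{1+r_0\kappa}
+O\Big(\frac{\kappa^3}{\Lambda^2}\Big)\,,\qquad
r_0=\frac2\pi\int_0^\infty\frac{1-\tilde\Phi^2}{p^2}\,dp\,.
\en
Let $\hat\kappa={\rm diag}(\kappa_1,\kappa_2)$ in the meson basis and
$N=(1-r_0\gamma)^{-1}$. We have
$\hat\kappa(1+r_0\hat\kappa)^{-1}-\gamma
=(1+r_0\hat\kappa)^{-1}(\hat\kappa-\gamma N)N^{-1}$ and $1+r_0\gamma N=N$.
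Therefore
\eq
\Big(\frac{\hat\kappa}{1+r_0\hat\kappa}-\gamma\Big)^{-1}
=N\,(\hat\kappa-\gamma N)^{-1}N+r_0N\,.
\en
The poles are those of a pointlike theory with constants $\gamma N$, and the
residue vectors are multiplied by $N$. Since $N$ is constant and spin diagonal,
it cancels in $\rho_T$ and $\rho_S$. It also cancels in Eq.~(\ref{sum}),
because ${\rm Im}(\gamma_\alpha N_\alpha)=|N_\alpha|^2\,{\rm Im}\gamma_\alpha$.
At fixed poles, neither the ratios nor the summed widths contain a term of
order $1/\Lambda$.

The cancellation does not extend to second order. For
$\tilde\Phi=\Lambda^2/(\Lambda^2+p^2)$ one has
$F=\Lambda/2-\Lambda^3/(2(\Lambda+\kappa)^2)$. The cross ratio (\ref{cross})
then equals its pointlike value times
\eq
1+\frac{(a_1-a_2)(b_1-b_2)}{(2\Lambda+a_1+b_1)(2\Lambda+a_2+b_2)}\,.
\en

Our second result is that the cancellation in the ratios needs neither a
separable force nor a common shape for the binding and decay vertices. Consider
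the two-channel radial equation
\eq\label{schr}
-u''+\hat\kappa^2u+Uu=0\,,\qquad u(0)=0\,,
\en
with a local or nonlocal interaction $U$ that vanishes for $r>R$. Put
$\eta=\delta R$ and assume the following.

\begin{enumerate}
\item $U=U_0+U_1+U_2+U_3(E)$, where the $U_j$ are bounded complex symmetric
operators with $R^2\|U_j\|=O(\eta^j)$. Only $U_3$ depends on the energy, and it
does so analytically with $\|\dot U_3\|=O(\eta)$. The terms $U_0$ and $U_1$ are
diagonal in the spin basis.
\item $U_0$ is real, has a fixed shape in units of $R$, and binds at threshold.
That is, for $\alpha=T,S$ the equation $-\varphi''+U_0\varphi=0$ has a solution
with $\varphi_\alpha(0)=0$, $\varphi_\alpha(R)=1$, $\varphi_\alpha'(R)=0$. It
has no nonzero solution that vanishes at both ends.
\item Apart from the pion factors in Eq.~(\ref{L}), the amplitude for a final
state $f$ of spin $\alpha$ is $\int_0^Rw_fu_\alpha\,dr$. Here $w_f$ is any
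square-integrable function of fixed shape with
$\int_0^Rw_f\varphi_\alpha\,dr\neq0$.
\end{enumerate}
Thus $U_1$ contains the detuning from threshold and the absorption, and $U_3$
contains the energy dependence of the absorption. The term $U_2$ allows for an
arbitrary violation of spin symmetry of the size of $\Delta$.

{\it Under these assumptions, $R_\US$ and $R_h$ are given by
Eqs.~(\ref{R})--(\ref{Agen}), with relative error $O(\eta^2)$, if one sets}
\eq\label{NLO}
\fl P_{T,S}=\frac{\kappa_1+\kappa_2}2\pm\nu\,\frac{\kappa_1^2+\kappa_2^2}2\,,
\qquad m=\frac{\kappa_1-\kappa_2}2+\frac{\ell\,\delta^2}2\,,
\en
{\it where}
\eq\label{lengths}
\fl \nu=\frac12\int_0^R(\varphi_T^2-\varphi_S^2)\,dr\,,\qquad
\ell=\frac12\int_0^R(\varphi_T-\varphi_S)^2\,dr
+\frac2{\delta^2}\int_0^R\varphi_T\,(U_2)_{TS}\,\varphi_S\,dr\,.
\en
The estimate refers to $\eta\to0$ at fixed $a_i/\delta$ and $b_i/\delta$, with
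$a_1+a_2\neq b_1+b_2$ and with every factor in Eq.~(\ref{main}) nonzero. The
proof is given in Appendix B.

The overall range has disappeared from Eq.~(\ref{NLO}). The length $\nu$ drops
out of $A$ as well, since it enters $[P_T][P_S]$ only quadratically. From
Eq.~(\ref{Agen}) we have $1-A^2=4m_am_b/([P_T][P_S]-(m_a-m_b)^2)$, while
Eq.~(\ref{NLO}) gives
$m=\frac12(\kappa_1-\kappa_2)\big(1-\ell(\kappa_1+\kappa_2)\big)$. With $A_0$
the value in Eq.~(\ref{main}), this yields
\eq\label{ell}
1-A^2=(1-A_0^2)\big(1-\ell\,(a_1+a_2+b_1+b_2)\big)+O(\eta^2)\,.
\en

Suppose now that $U_0$ is the same for $T$ and $S$, which is the approximate
light-quark spin symmetry proposed in Ref.~\cite{Voloshin16}. Suppose also that
$U_2$ conserves the heavy-quark spin. Then $\nu=\ell=0$, and
{\it Eq.~(\ref{main}) has no first-order correction, whatever the shapes of the
potential and of the decay vertices.} The mixing generated by $U_1$ need not be
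small for this conclusion.

\section{Numerical results}

We use $\Delta=45.2$~MeV and $2\mu=5314$~MeV, so that $\delta=490$~MeV. The
pole positions are not yet known well enough to evaluate the absolute sums
(\ref{sum}), and we concentrate on the ratios. As in Ref.~\cite{Dong} we
consider bound states and treat the hidden-bottom decays as a perturbation. The
poles are then
\eq
E_a=-\epsilon\,,\qquad E_b=\Delta-\epsilon'-\frac i2\,\Gamma'\,,
\en
with $a_1,a_2>0$, ${\rm Re}\,b_2>0$ and ${\rm Im}\,b_1<0$. The width $\Gamma'$
is due to $Z_b'\to B\bar B^*$. It is not an input, because real $\gamma_T$ and
$\gamma_S$ require ${\rm Im}\,x_a=0$. We choose ${\rm Re}\,A>0$, as the data
demand. All theoretical entries below follow by substitution in the formulas of
Sec.~2, and no fit is made.

Table I shows the results of Eq.~(\ref{main}). The experimental row contains
weighted averages of the ratios compiled in Ref.~\cite{Voloshin17}, converted
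with the measured total widths. We have treated their errors as independent.
The total widths add a common error of 23\%, which cancels in $R_\US/R_h$.

\begin{center}
{\bf Table I.} Width ratios for a pointlike vertex and $\epsilon=5$~MeV.

\vspace*{.15cm}

\begin{tabular}{|c|c|c|c|c|}\hline
$\epsilon'$ (MeV)&$\Gamma'$ (MeV)&$R_\US$&$R_h$&$R_\US/R_h$\\ \hline
5&0&1&1&1\\
4&1.07&0.59&1.54&0.38\\
3&2.05&0.46&1.79&0.26\\
2&2.86&0.38&1.97&0.19\\
1&3.41&0.32&2.15&0.15\\
0&3.60&0.30&2.45&0.12\\ \hline
Exp.& &$0.20\pm0.06$&$1.3\pm0.4$&$0.15\pm0.06$\\ \hline
\end{tabular}
\end{center}

As a reference point we take $\epsilon=5$~MeV and $\epsilon'=1$~MeV. These
values were adopted in Ref.~\cite{Baru17} and are close to those of the
$h_b\pi$ line-shape analysis of Ref.~\cite{Cleven11}. In units of $\delta$ the
momenta are
\eq
\fl a_1=0.333\,,\quad a_2=1.054\,,\quad b_1=-0.019-0.989\,i\,,\quad
b_2=0.182+0.104\,i\,.
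\en
They give $A=0.477-0.251\,i$ and $|\Pi|=0.834$.

Since $\delta$ is not small on the hadronic scale, the size of the higher
orders matters. For the Gaussian $\tilde\Phi=\exp(-p^2/\Lambda^2)$, the
nonrelativistic form of the vertex of Ref.~\cite{Dong}, we have
$F=\kappa\,e^{z^2}{\rm erfc}\,z$ with $z=\sqrt2\,\kappa/\Lambda$. With the
complex poles of the reference point held fixed, the exact solution gives
$R_\US=0.28$, 0.29, 0.31 and 0.32 for $\Lambda=0.4$, 0.55, 1~GeV and $\infty$.
In Table II we instead hold the binding energies fixed and keep $\gamma$ real,
so that $\Gamma'$ changes with $\Lambda$.

\begin{center}
{\bf Table II.} Gaussian vertex with $\epsilon=5$~MeV and $\epsilon'=1$~MeV.

\vspace*{.15cm}

\begin{tabular}{|c|c|c|c|c|}\hline
$\Lambda$ (GeV)&$\Gamma'$ (MeV)&$R_\US$&$R_h$&$R_\US/R_h$\\ \hline
0.40&1.14&0.21&1.92&0.11\\
0.55&1.96&0.23&2.02&0.12\\
1.00&2.87&0.28&2.12&0.13\\
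$\infty$&3.41&0.32&2.15&0.15\\ \hline
\end{tabular}
\end{center}

The division of the width among $n=1,2,3$ depends on the bottomonium wave
functions and is not determined by the poles. In Table III we fix the $C_n$
from the $Z_b$ branching fractions 0.54\%, 3.62\% and 2.15\%~\cite{Belle16} and
calculate the $Z_b'$ widths. The phase-space ratios are 1.12, 1.25 and 1.72.
The ranges span the four rows of Table II and omit the errors of the input,
which are 30--40\%. For comparison, Ref.~\cite{Dong} gives 23.0, 28.3 and
17.4~MeV for these widths at $\Lambda=0.5$~GeV and a binding energy of 1~MeV.

\begin{center}
{\bf Table III.} $\US(nS)\pi$ widths in MeV.

\vspace*{.15cm}

\begin{tabular}{|l|c|c|c|}\hline
 &$\Gamma_{1S}$&$\Gamma_{2S}$&$\Gamma_{3S}$\\ \hline
$Z_b$, input&0.10&0.67&0.40\\ \hline
$Z_b'$, equal couplings&0.11&0.83&0.68\\
$Z_b'$, this work&0.024--0.036&0.18--0.27&0.14--0.22\\
$Z_b'$, Exp.&$0.020\pm0.009$&$0.16\pm0.07$&$0.19\pm0.08$\\ \hline
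\end{tabular}
\end{center}

This agreement is conditional in several respects. The experimental numbers
come from Breit--Wigner fits and only approximate the residues. The reference
binding energies are not established. The fits of Refs.~\cite{Guo,Wang,Baru19}
prefer virtual or resonant poles, for which our formulas hold but the tables
do not. The reference point also implies a $Z_b'\to B\bar B^*$ width of
1--3.4~MeV. Belle sees no significant signal in this channel~\cite{Belle16}, and
we have not tested the width against the measured line shape.

The tables further assume $\ell=0$. A recent fit finds little evidence for
spin-symmetry violation in the bottom sector~\cite{Ye}, but the sensitivity to
it is high. By Eqs.~(\ref{Agen}) and (\ref{NLO}), the value
$\ell=(b_2-a_1)/\delta^2\simeq-0.07$~fm would produce the same two binding
energies with $A=0$. Finally, one-pion exchange is not of short range on the
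scale $1/\delta$. It can be included in Eq.~(\ref{Agen}) through ${\cal B}$,
but it is not contained in Eq.~(\ref{main}).

\section{Summary}

We have solved the compositeness conditions of $Z_b$ and $Z_b'$ together.
Heavy-quark spin symmetry then determines their relative $\US(nS)\pi$ and
$h_b(kP)\pi$ widths, and their summed hidden-bottom widths, from the two poles
and one sign. For a general short-range force the first-order correction to the
ratios involves two spin-dependent lengths, and only one of them affects
$R_\US/R_h$. Both vanish if the leading force is spin independent and the
heavy-quark spin is conserved. For binding energies of 5 and 1~MeV the
calculated suppression of $Z_b'\to\US(nS)\pi$ agrees with the Belle data. An
amplitude analysis that determines poles and residues independently would test
Eq.~(\ref{main}), and through Eq.~(\ref{ell}) it would measure $\ell$.

\appendix
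\section{Coupling constants for a pointlike vertex}

For $F(\kappa)=\kappa$ we have
\eq
mP=-\frac{\delta^2}4\,,\qquad \dot P=\frac{P}{2\kappa_1\kappa_2}\,,\qquad
\dot m=-\frac{m}{2\kappa_1\kappa_2}\,.
\en
The last relation in Eq.~(\ref{pole}) becomes
$2\kappa_1\kappa_2/(c_Tc_S)=P(x+x^{-1})-2m$. Equations (\ref{xa}) and
(\ref{quad}) give
\eq
x_a+\frac1{x_a}=\frac{2m_a+m_b(D+D^{-1})}{[P]}
=\frac{[P]^2+m_a^2-m_b^2}{m_a[P]}\,.
\en
From $m_aP_a=m_bP_b$ it follows that
\eq
P_a(m_a^2-m_b^2)-2m_a^2[P]=-\frac{[P]^2}{P_a}\,(m_b^2+2m_am_b)\,.
\en
We combine these relations and then interchange $a$ and $b$. The result is
\eq\label{cc}
c_T^ac_S^a=-\frac{\delta^2a_1a_2}{2[P]\,Q_a}\,,\qquad
c_T^bc_S^b=\frac{\delta^2b_1b_2}{2[P]\,Q_b}\,,
\en
where $Q_H=P_H^2+m_H^2-(m_a+m_b)^2$. Hence $\Pi=b_1b_2Q_a/(a_1a_2Q_b)$. This is
Eq.~(\ref{main}), because $P^2+m^2=(\kappa_1^2+\kappa_2^2)/2$.

For the summed width into triplet bottomonium, Eq.~(\ref{sum}) gives
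\eq
\Gamma_T(Z_b)=\frac{\delta^2}{2\mu}
\left|\frac{a_1a_2}{[P]\,Q_a\,x_a}\right|{\rm Im}\,(P_a+m_ax_a)\,,
\en
with $x_a=(m_a+m_bD)/[P]$, and $\Gamma_T(Z_b')=R_\US\Gamma_T(Z_b)$. The last
equality neglects the change of phase space, since $\gamma$ is taken constant.
The singlet sums follow from $x_a\to1/x_a$ and $R_\US\to R_h$. The quantity
$\Gamma_T$ bounds the sum of the three $\US(nS)\pi$ widths from above, and it
equals that sum if other triplet channels are negligible.

\section{Range expansion}

We set $R=1$, so that $\delta=\eta$ and all $\kappa_i$ are of order $\eta$. Let
$(f,g)=\int_0^1f^{\rm t}g\,dr$, without complex conjugation. In the spin basis
let $\varphi={\rm diag}(\varphi_T,\varphi_S)$ and $\sigma={\rm diag}(1,-1)$,
and let $\tau$ interchange $T$ and $S$. Then
$\hat\kappa^2=s-\delta^2\tau/2$, where $s=(\kappa_1^2+\kappa_2^2)/2$. In this
appendix ${\cal B}=\hat\kappa+\nu s\sigma+\ell\delta^2\tau/2$ is the matrix
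with the entries (\ref{NLO}).

{\it Interior solution.}
Let $h=-d^2/dr^2+U_0$ with Dirichlet conditions at $r=0$ and $r=1$. By
assumption (ii) it has a bounded, spin-diagonal inverse. Put
$W=\hat\kappa^2+U-U_0=O(\eta)$ and $v=u(1)$. The function $u-\varphi v$
vanishes at both ends and obeys $h(u-\varphi v)=-Wu$. For small $\eta$ the
Neumann series converges, and
\eq\label{u}
u=(1+h^{-1}W)^{-1}\varphi v=(\varphi-h^{-1}U_1\varphi)\,v+O(\eta^2)|v|\,.
\en

{\it Pole condition.}
Green's identity with $\varphi'(1)=0$ gives $u'(1)=(\varphi,Wu)$. At a pole the
exterior solution is $e^{-\hat\kappa(r-1)}v$, so that $u'(1)=-\hat\kappa v$.
Inserting Eq.~(\ref{u}) we obtain
\eq\label{match}
\big(\hat\kappa+(\varphi,\hat\kappa^2\varphi)-K_1-K_2\big)v=O(\eta^3)|v|\,,
\en
with the constant symmetric matrices
\eq
\fl K_1=-(\varphi,U_1\varphi)\,,\qquad
K_2=(\varphi,U_1h^{-1}U_1\varphi)-(\varphi,U_2\varphi)\,.
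\en
The matrix $K_1$ is spin diagonal, and the off-diagonal part of $K_2$ comes
from $U_2$ alone. Let $K_2^{\rm d}$ be the diagonal part of $K_2$, and let
$\xi=\frac12\int_0^1(\varphi_T^2+\varphi_S^2)\,dr$. The definitions
(\ref{lengths}) give
\eq
(\varphi,\hat\kappa^2\varphi)-K_2
=\xi\hat\kappa^2+\nu s\sigma+\frac{\ell\delta^2}2\,\tau-K_2^{\rm d}\,.
\en
Define $c=(1+\xi\hat\kappa)v$, so that
$(\hat\kappa+\xi\hat\kappa^2)v=\hat\kappa c$. Equation (\ref{match}) implies
$\hat\kappa v=K_1v+O(\eta^2)|v|$, and therefore
\eq\label{v}
v=(1-\xi K_1)\,c+O(\eta^2)|c|\,.
\en
Substituting this in the remaining terms of Eq.~(\ref{match}) yields
\eq\label{c1}
({\cal B}-\gamma)\,c=O(\eta^3)|c|\,,\qquad
\gamma=K_1-\xi K_1^2+K_2^{\rm d}\,.
\en
The matrix $\gamma$ is spin diagonal and is the same at both poles.

{\it Normalization.}
The Green function on $0<r<1$ is the inverse of the symmetric form
$(u',u')+(u,(\hat\kappa^2+U)u)+v^{\rm t}\hat\kappa v$. Its residue at a simple
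pole is $u(r)u^{\rm t}(r')$ if the derivative of this form with respect to
$\kappa_1^2$ equals one:
\eq
(u,(1+\dot U_3)u)+\sum_i\frac{v_i^2}{2\kappa_i}=1\,.
\en
The first term is $v^{\rm t}(\xi+\nu\sigma)v+O(\eta)|v|^2$. From the definition
of $c$,
\eq
\sum_i\frac{c_i^2}{2\kappa_i}
=\sum_i\frac{v_i^2}{2\kappa_i}+\xi\,v^{\rm t}v+O(\eta)|v|^2\,.
\en
Since $\dot s=1$, the last two equations give
\eq\label{c2}
c^{\rm t}\dot{\cal B}\,c=1+O(\eta)|c|^2\,.
\en

{\it Decay amplitudes.}
Equations (\ref{u}) and (\ref{v}) give
\eq
u=(\varphi-h^{-1}U_1\varphi)(1-\xi K_1)\,c+O(\eta^2)|c|\,.
\en
The matrix multiplying $c$ is spin diagonal and does not depend on the state.
By assumption (iii), each amplitude is a nonzero state-independent constant
times $c_\alpha$, up to $O(\eta^2)|c|$.

{\it Errors.}
The entries of ${\cal B}$ and $\gamma$ are $O(\eta)$, and $|m|/\eta$ is bounded
below. Equation (\ref{c1}) then shows that $x$ and $1/x$ are bounded.
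Consequently Eq.~(\ref{xa}) holds up to $O(\eta^3)$ and Eq.~(\ref{quad}) up to
$O(\eta^4)$. The roots $D$ of Eq.~(\ref{quad}) are simple, because $A_0^2$ is
finite and nonzero. Thus $D$, $x_a$ and $x_b$ have relative errors $O(\eta^2)$.
By Eq.~(\ref{cc}), $c^{\rm t}\dot{\cal B}c/c_T^2$ is of order $1/\eta$.
Equation (\ref{c2}) therefore determines $c_T^2$ with relative error
$O(\eta^2)$. The same bound follows for $R_\US$ and $R_h$, which completes the
proof.

\end{document}
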